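\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cH}{\mathcal H}

\title[A Thom isomorphism for commuting elements]{A Thom isomorphism for spaces of commuting elements}
\author{Claude}
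\date{Autonomous unpublished manuscript}
\keywords{commuting variety, torsion, symmetric product, equivariant cohomology, rank filtration}

\begin{document}

\begin{abstract}
The cohomology of spaces of commuting elements in a compact, connected Lie group is understood once the order of the Weyl group is inverted. We study the primes dividing this order, for tuples in which at least one entry lies in the Lie algebra. For $\U(r)$ we determine the integral equivariant cohomology with compact supports, in every rank and for any number of elements. It is a direct sum of cohomology groups of symmetric products, and the splitting lifts to complex bordism. This gives the homology of the subquotients in the rank filtration of every delooping of connective $K$--theory.

We prove a version for all compact, connected groups at very good primes, and an integral version in equivariant $K$--theory. We also obtain product formulas for the mod $p$ Poincar\'e series, and find the exact degree in which the local homology of $\Hom(\Z^n,\U(r))$ at the trivial representation begins.
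\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a compact, connected Lie group $G$ with maximal torus $T$ and Weyl group $W$, and write $\fg$ and $\ft$ for the Lie algebras. Adem and Cohen \cite{AC} began the study of the homology of the space $\Hom(\Z^n,G)$ of commuting $n$--tuples. The main general result is due to Baird \cite{Baird}. If $|W|$ is invertible in the coefficients, the component of the trivial representation satisfies
\begin{equation}\label{eqn: Baird}
H_G^*(\Hom(\Z^n,G)_1)\cong\big(H^*(T^n)\otimes H^*(BT)\big)^W,
\end{equation}
and there is a similar formula for ordinary cohomology. Ramras and Stafa \cite{RS} used these formulas to prove rational homological stability for the classical groups. Kishimoto and Takeda \cite{KT1} used them to find ring generators and sharp stable ranges.

For the classical groups, every prime divides $|W|$ once the rank is large, and much less is known at such primes. The case of $\SU(2)$ was settled by Baird--Jeffrey--Selick \cite{BJS} and Crabb \cite{Crabb}. The primes at which torsion occurs are studied in \cite{KT2,GH}, and the equivariant cohomology ring of commuting pairs in $\GL_r(\C)$ in \cite{Gr2}.

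In this article we give complete equivariant calculations at these primes for the spaces
$$Z_{m,k}(G)=\Hom(\Z^m\times\R^k,G)_1,\qquad k\geqslant1,$$
of continuous homomorphisms. A point is a commuting tuple
$$(g_1,\dots,g_m,X_1,\dots,X_k)\in G^m\times\fg^k$$
in the component of the trivial tuple. Three cases are of particular interest.
\begin{itemize}
\item The space $Z_{0,n}(G)$ is the \emph{commuting variety} $C_n(\fg)\subset\fg^n$. It models the singularity of $\Hom(\Z^n,G)$ at the trivial representation.
\item The Cayley transform identifies $Z_{n-1,1}(\U(r))$ with the dense open subset of $\Hom(\Z^n,\U(r))$ on which $1$ is not an eigenvalue of the last matrix.
\item Polar decomposition identifies $Z_{n,n}(\U(r))$ with the space of commuting $n$--tuples of normal matrices in $\GL_r(\C)$.
\end{itemize}

The closest earlier work concerns the first case. Adem, G\'omez and Gritschacher \cite{AGG} decompose $\Hom(\Z^n,\U(r))$ into bundles of commuting varieties. They compute the homology of the one-point compactification $C_n(\fg)^+$ with $|W|$ inverted. Gritschacher \cite{Gr1} identifies the homotopy orbit spaces of $C_n(\fu(r))^+$ with the subquotients of the rank filtration of connective $K$--theory. The stable forms of these subquotients had been described by Arone and Lesh \cite{AL}.

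Our method is to show that the spectral sequence of the orbit map degenerates. Its $E_2$ page is described in terms of $W$, as in the work of Adem and G\'omez \cite{AG} on actions with isotropy of maximal rank. We represent every class on this page by a class supported where $X_k$ is close to a fixed adjoint orbit. On such a set the structure group reduces to a Levi subgroup, whose characteristic classes are then available. Attaching classes to adjoint orbits is familiar from the Dirac families of Freed--Hopkins--Teleman \cite{FHT}, and our indexing by weights resembles Higson's treatment of the Mackey analogy \cite{Higson}.

For a locally compact $G$--space $Z$ we write
$$H^*_{G,c}(Z;R)=\widetilde H^*(EG_+\wedge_GZ^+;R),\qquad K^*_{G,c}(Z)=\widetilde K^*_G(Z^+).$$

\subsection{Unitary groups}
Let $\mathcal P_r$ be the set of integer sequences $\lambda=(\lambda_1\geqslant\dots\geqslant\lambda_r\geqslant0)$. Write $|\lambda|=\sum_j\lambda_j$, and let $r_i(\lambda)$ be the number of entries equal to $i$. For a space $X$, put
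$$\Sym^\lambda X=\prod_{i\geqslant0}\Sym^{r_i(\lambda)}X.$$

\begin{thm}\label{thm: U}
Let $m\geqslant0$ and $k,r\geqslant1$, and let $X=(S^1)^m\times\R^k$. There are isomorphisms
$$H^j_{\U(r),c}(Z_{m,k}(\U(r));\Z)\cong\bigoplus_{\lambda\in\mathcal P_r}H_c^{j-2|\lambda|}(\Sym^\lambda X;\Z).$$
They are induced by an equivalence of $MU$--module spectra
$$MU\wedge\big(E\U(r)_+\wedge_{\U(r)}Z_{m,k}(\U(r))^+\big)\simeq\bigvee_{\lambda\in\mathcal P_r}\Sigma^{2|\lambda|}MU\wedge(\Sym^\lambda X)^+.$$
\end{thm}

The integral homology of symmetric products is known \cite{Dold,Milgram}, so the theorem determines these groups together with all their torsion. When $(m,k)=(0,1)$, only sequences with distinct entries contribute, and one recovers the additive Thom isomorphism for the adjoint representation. The proof is in Section~\ref{sec: U}.

\subsection{Other compact groups}
A prime $p$ is \emph{very good} for $G$ if each simple factor of $\fg$ satisfies the following condition: $p\nmid r$ in type $A_{r-1}$; $p>2$ in types $B$, $C$, $D$; $p>3$ in types $G_2$, $F_4$, $E_6$, $E_7$; and $p>5$ in type $E_8$.

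Let $Y=T^m\times\ft^k$. For a $W$--module $M$, define
\begin{equation}\label{eqn: Bredon}
\cH^s(Y;M)=H^s\big(\Hom_W(\widetilde C_*(Y^+),M)\big),
\end{equation}
where $\widetilde C_*$ denotes the reduced chains of a $W$--CW structure. This is a Bredon cohomology group, so it does not depend on the cell structure.

\begin{thm}\label{thm: G}
Let $p$ be very good for $G$, and let $R=\Z_{(p)}$ or $\F_p$. If $k\geqslant1$, then
$$H^j_{G,c}(Z_{m,k}(G);R)\cong\bigoplus_{s+t=j}\cH^s(Y;H^t(BT;R)).$$
\end{thm}

If $p\nmid|W|$, the right side is the degree $j$ part of $(H_c^*(Y)\otimes H^*(BT))^W$, as in (\ref{eqn: Baird}). For the symplectic and orthogonal groups the theorem covers every odd prime, in every rank. In $K$--theory no prime has to be excluded.

\begin{thm}\label{thm: K}
Let $k\geqslant1$. Suppose that $m=0$ and $G$ is any compact, connected Lie group, or that $m$ is arbitrary and $G$ is $\U(r)$, $\SU(r)$ or $\Sp(r)$. Then
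$$K^*_{G,c}(Z_{m,k}(G))\cong\bigoplus_\lambda K_c^*(Y/W_\lambda),$$
where $\lambda$ runs over the dominant weights of $G$ and $W_\lambda$ is the stabilizer of $\lambda$.
\end{thm}

These two theorems are proved in Sections~\ref{sec: G} and~\ref{sec: K} respectively.

\subsection{Poincar\'e series}
For a prime $p$ and $n\geqslant1$, let
$$f_n(t,q)=\sum_{r,j\geqslant0}\dim H^j_c(\Sym^r\R^n;\F_p)\,t^rq^j.$$
By work of Nakaoka this is an explicit product over admissible sequences, recalled in (\ref{eqn: Nakaoka}). For $\epsilon\in\{0,1\}$, set
$$F_\epsilon(t,q)=\prod_{j=0}^m\ \prod_{\substack{i\geqslant0\\ i+j+k\equiv\epsilon\ (2)}}f_{j+k}(tq^{2i},q)^{\binom mj}.$$

\begin{thm}\label{thm: series}
Let $k,r\geqslant1$. For each group and prime in Table~\ref{table}, the Poincar\'e series of $H^*_{G,c}(Z_{m,k}(G);\F_p)$ is the coefficient of $t^r$ in the series shown.
\end{thm}

\begin{table}[ht]
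\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\hline
\textit{Group}&\textit{Primes}&\textit{Generating series}\\
\hline\hline
$\U(r)$&all&$F_0F_1$\\
$\Sp(r)$, $\SO(2r+1)$&odd&$F_0$\\
$\SO(2r)$&odd&$F_0+F_1$\\
\hline
\end{tabular}
\medskip
\caption{Mod $p$ Poincar\'e series for the classical groups.}\label{table}
\end{table}

\subsection{Local homology of $\Hom(\Z^n,\U(r))$}
Theorem~\ref{thm: series} has a consequence for ordinary, non-equivariant homology. Let $s_p(r)$ be the sum of the digits of $r$ in base $p$.

\begin{thm}\label{thm: local intro}
Let $n\geqslant4$ be even. The first non-zero integral local homology group of $\Hom(\Z^n,\U(r))$ at the trivial representation lies in degree
$$2r+(n-2)\min_{p\ \mathrm{prime}}s_p(r).$$
\end{thm}

Rationally, the first non-zero group lies in degree $nr$. Theorem~\ref{thm: local} gives the answer at each prime and for odd $n$ as well.

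\begin{rmk}
These results stop short of computing the homology of $\Hom(\Z^n,G)$ itself, which is the case $k=0$. There the formula of Theorem~\ref{thm: U} is false for three or more matrices (Proposition~\ref{prop: sharp}), and we do not determine the correction. Our isomorphisms are additive. They are not claimed to respect the $H^*(BG)$--module structure.
\end{rmk}

\section{Commuting tuples and their orbits}\label{sec: orbits}

This section describes the orbit structure of $Z=Z_{m,k}(G)$ and the resulting spectral sequence. The case $k=0$ is allowed here. Regard $Y=T^m\times\ft^k$ as a subspace of $Z$. For $y\in Y$, write $G_y$ and $W_y$ for its stabilizers in $G$ and $W$.

\begin{lem}\label{lem: orbits}
We have $Z=G\cdot Y$ and $Z^T=Y$. For $y\in Y$ we have $Gy\cap Y=Wy$. The induced map $Y/W\to Z/G$ is a homeomorphism.
\end{lem}

\begin{proof}
Scaling the $X_j$ to zero shows that a commuting tuple lies in $Z$ exactly when $(g_1,\dots,g_m)$ lies in $\Hom(\Z^m,G)_1$. By \cite{Baird}, this holds exactly when the $g_i$ lie in a common maximal torus, which we may take to be $T$. Let $H\supset T$ be the identity component of the centralizer of the $g_i$. The $X_j$ span an abelian subalgebra of the Lie algebra of $H$, so an element of $H$ conjugates them into $\ft$. Thus $Z=G\cdot Y$.

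Since $T$ is its own centralizer, $Z^T=Y$. If $y$ and $gy$ lie in $Y$, then $T$ and $g^{-1}Tg$ are maximal tori of $G_y$. They are conjugate in $G_y$, so $gy\in Wy$. Hence $Y/W\to Z/G$ is a proper continuous bijection, and so is a homeomorphism.
\end{proof}

The space $Z^+$ is a compact semialgebraic $G$--set. By Park and Suh \cite{PS}, it has a finite $G$--CW structure in which any given finite family of closed invariant semialgebraic subsets are subcomplexes. Passing to $T$--fixed points gives a $W$--CW structure on $Y^+$. By Lemma~\ref{lem: orbits}, a cell $G/G_y\times D^s$ corresponds to a cell $W/W_y\times D^s$.

Let $h^*_G$ be either Borel cohomology with coefficients in a ring $R$, or equivariant $K$--theory, in which case we put $R=\Z$. Let $h^*$ be the underlying non-equivariant theory, and consider the graded $W$--module
$$M^*=h_G^*(G/T).$$
We will use the following condition.
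\begin{equation}\label{eqn: star}\tag{$*$}
\text{For all $y\in Y$, restriction gives an isomorphism } h_G^*(G/G_y)\cong(M^*)^{W_y}.
\end{equation}

\begin{lem}\label{lem: ss}
If $(*)$ holds, the skeletal filtration of $Z^+$ gives a spectral sequence
$$E_1^{s,t}=\Hom_W(\widetilde C_s(Y^+),M^t),\qquad E_2^{s,t}=\cH^s(Y;M^t)\Longrightarrow h^{s+t}_{G,c}(Z).$$
\end{lem}

\begin{proof}
The $E_1$ page is the reduced Bredon cochain complex of $Z^+$ with coefficient system $O\mapsto h_G^t(O)$. A point $y\in O^T$ defines a $G$--map $G/T\to O$. Pulling back along these maps gives a homomorphism
$$h_G^t(O)\longrightarrow\mathrm{Map}_W(O^T,M^t),$$
which is natural in the orbit $O$. By $(*)$ and Lemma~\ref{lem: orbits}, it is an isomorphism for every orbit in $Z$. This identifies the $E_1$ page with its differential. The filtration is finite, so the spectral sequence converges.
\end{proof}

\section{The Thom maps}\label{sec: Thom}

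We now assume $k\geqslant1$, and construct the classes that force the spectral sequence to degenerate.

\subsection{Reduction near an adjoint orbit}
A subgroup $P\leqslant W$ is \emph{parabolic} if it is the stabilizer of a point of $\ft$. For each parabolic subgroup choose such a point $\xi_P$, and let $L_P\leqslant G$ be its centralizer. Using an invariant inner product, choose an open ball $B_P\subset\ft$ centered at $\xi_P$ whose closure is disjoint from its translates by the elements of $W\smallsetminus P$. Define
$$Y_P=T^m\times\ft^{k-1}\times B_P,\qquad Z_P=G\cdot Y_P,\qquad U_P=Y_P/P.$$
Thus $Z_P$ is the open subset of $Z$ on which $X_k\in\Ad(G)B_P$. By Lemma~\ref{lem: orbits}, its orbit space is $U_P$. We write $\pi\colon Z_P\to U_P$ for the orbit map. We choose the cell structure so that each $Z^+\smallsetminus Z_P$ is a subcomplex.

\begin{lem}\label{lem: ball}\
\begin{enumerate}
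\item There is a $G$--map $\nu_P\colon Z_P\to G/L_P$ sending $Y_P$ to the identity coset.
\item Extension by zero $h_c^*(U_P)\to h_c^*(Y/P)$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $X_k=\Ad(g)\xi$ with $\xi\in B_P$, let $\nu_P$ take the value $gL_P$. Two points of $B_P$ that are conjugate under $G$ are conjugate under $W$, hence under $P$. Moreover, each $\xi\in B_P$ has $W_\xi\leqslant P$, so every root vanishing on $\xi$ vanishes on $\xi_P$. The centralizer of $\xi$ is connected, and is therefore contained in $L_P$. This shows that $\nu_P$ is well defined. It is continuous because $G\times B_P\to\Ad(G)B_P$ is a proper surjection.

(2) The group $P$ acts on $\ft$ by isometries fixing $\xi_P$. Radial rescaling about $\xi_P$ shows that the collapse map $\ft^+\to B_P^+$ is a based $P$--homotopy equivalence. Smash it with $(T^m\times\ft^{k-1})^+$ and divide by $P$.
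\end{proof}

Thus $U_P$ is an open subset of both $Y/W$ and $Y/P$, and it carries all the compactly supported cohomology of $Y/P$. This is the point at which a coordinate in the Lie algebra is needed.

\begin{defn}
For $a\in h_G^d(G/L_P)$ with $d$ even, the \emph{Thom map} is
$$\tau_{P,a}\colon h_c^*(Y/P)\cong h_c^*(U_P)\longrightarrow h_{G,c}^{*+d}(Z),\qquad u\longmapsto j_!(\pi^*u\cdot\nu_P^*a).$$
Here $j_!$ is extension by zero from $Z_P$ to $Z$.
\end{defn}

\subsection{The effect on the spectral sequence}
Assume $(*)$. Since $L_P$ is the stabilizer of $(1,\dots,1,0,\dots,0,\xi_P)\in Y$, we have
$$h_G^d(G/L_P)=(M^d)^P=\Hom_{R[W]}(R[W/P],M^d).$$
So $a$ may be regarded as a map of $W$--modules. Also, Frobenius reciprocity applied to (\ref{eqn: Bredon}) gives
\begin{equation}\label{eqn: perm}
\cH^s(Y;R[W/P])=H_c^s(Y/P;R).
\end{equation}

\begin{prop}\label{prop: E2}
The map $\tau_{P,a}$ is the abutment of a map from the Atiyah--Hirzebruch spectral sequence for $h_c^*(U_P)$ to the spectral sequence of Lemma~\ref{lem: ss}. On the zeroth row of the $E_2$ page, this map is
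$$H_c^s(U_P;R)\cong\cH^s(Y;R[W/P])\xrightarrow{\ a_*\ }\cH^s(Y;M^d).$$
\end{prop}

\begin{proof}
The formula for $\tau_{P,a}$ applies to each pair of skeleta of $Z^+$. It commutes with restriction and coboundary maps, and so defines a map of exact couples.

A cellular cochain $u$ on $U_P^+$ is a $P$--invariant function on the cells of $Y_P$. Since $\nu_P$ sends $Y_P$ to the identity coset, the image of $u$ in $\Hom_W(\widetilde C_*(Y^+),M^d)$ takes the value $u(\sigma)a$ on each cell $\sigma\subset Y_P$. It vanishes on the cells outside $W\cdot Y_P$.

On the other hand, extend $u$ by zero to $Y$ and apply (\ref{eqn: perm}) and $a_*$. The result is the equivariant cochain
$$\sigma\longmapsto\sum_{wP\in W/P}u(w^{-1}\sigma)\,wa.$$
The translates $wY_P$ for distinct cosets $wP$ are disjoint, so the two cochains agree.
\end{proof}

\begin{defn}
An $R[W]$--module is a \emph{Young module} if it is a direct summand of a finite direct sum of modules $R[W/P]$ with $P$ parabolic.
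\end{defn}

\begin{thm}\label{thm: general}
Suppose that $(*)$ holds for Borel cohomology with coefficients in $R$, and that each $H^t(BT;R)$ is a Young module. Then the spectral sequence of Lemma~\ref{lem: ss} degenerates at $E_2$, and the Thom maps induce isomorphisms
$$\bigoplus_{s+t=j}\cH^s(Y;H^t(BT;R))\xrightarrow{\ \cong\ }H^j_{G,c}(Z;R).$$
\end{thm}

\begin{proof}
For each even $t$, choose a finite sum $A^t=\bigoplus_\alpha R[W/P_\alpha]$ and $W$--maps $b\colon M^t\to A^t$ and $a=(a_\alpha)\colon A^t\to M^t$ with $ab=1$. Let
$$\tau=\sum_\alpha\tau_{P_\alpha,a_\alpha}\colon\cH^s(Y;A^t)\longrightarrow H_{G,c}^{s+t}(Z;R).$$
The spectral sequence for the ordinary cohomology of $U_{P_\alpha}^+$ has a single row. By Proposition~\ref{prop: E2}, for each $u\in\cH^s(Y;A^t)$ the class $a_*u\in E_2^{s,t}$ is a permanent cycle, represented in filtration $s$ by $\tau(u)$. Since $a_*b_*=1$, every class on the $E_2$ page is a permanent cycle. Hence $E_2=E_\infty$.

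The homomorphism $\tau b_*$ sends $\cH^s(Y;M^t)$ into filtration $s$, and its composite with the projection to $E_\infty^{s,t}$ is the identity. Since the filtration is finite, the sum of these homomorphisms is an isomorphism.
\end{proof}

\section{Unitary groups and symmetric products}\label{sec: U}

For $G=\U(r)$, the hypotheses of Theorem~\ref{thm: general} hold over the integers, and the Thom maps lift to complex bordism.

\begin{proof}[Proof of Theorem~\ref{thm: U}]
Here $Y=X^r$, with $W=S_r$ permuting the factors. Each stabilizer $G_y$ is a product of unitary groups, and $W_y$ is the corresponding product of symmetric groups. So $(*)$ holds for every coefficient ring.

The group $S_r$ permutes the monomial basis of $H^*(BT;\Z)=\Z[x_1,\dots,x_r]$. Each orbit contains exactly one monomial $x^\lambda$ with $\lambda\in\mathcal P_r$, and its stabilizer is the parabolic subgroup $P(\lambda)=\prod_iS_{r_i(\lambda)}$. Therefore
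$$H^{2d}(BT;\Z)=\bigoplus_{|\lambda|=d}\Z[S_r/P(\lambda)],\qquad Y/P(\lambda)=\Sym^\lambda X.$$
By (\ref{eqn: perm}) and the proof of Theorem~\ref{thm: general}, the sum of the maps $\tau_{P(\lambda),x^\lambda}$ is an isomorphism. This is the first assertion.

Fix $\lambda$ and put $P=P(\lambda)$, so that $L_P=\prod_i\U(r_i(\lambda))$. Let $V_i$ be the bundle over $BL_P$ associated to the $i$th factor. Then
$$x^\lambda=\prod_ic_{r_i(\lambda)}(V_i)^i.$$
The same expression in Conner--Floyd Chern classes gives a lift $\widetilde x^\lambda\in MU^{2|\lambda|}(BL_P)$. The collapse map $Z^+\to Z_P^+$, followed by $(\pi,\nu_P)$, induces a map
$$EG_+\wedge_GZ^+\longrightarrow U_P^+\wedge(BL_P)_+.$$
Combining this with $\widetilde x^\lambda$ and the equivalence $U_P^+\simeq(\Sym^\lambda X)^+$, we get a map of $MU$--modules
$$MU\wedge(EG_+\wedge_GZ^+)\longrightarrow\Sigma^{2|\lambda|}MU\wedge(\Sym^\lambda X)^+.$$
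Only finitely many $\lambda$ have a given value of $|\lambda|$, so the product of the targets is also their wedge. Let $D$ be the cofiber of the resulting map to the wedge.

On $MU$--module maps into suspensions of $H\Z$, this map induces $\sum_\lambda\tau_{P(\lambda),x^\lambda}$, which is an isomorphism. Thus the $H\Z$--module $H\Z\wedge_{MU}D$ has trivial $H\Z$--linear dual. Its homotopy groups are finitely generated, so it is zero. Now $D$ is bounded below, and a lowest non-zero homotopy group of $D$ would also be one of $H\Z\wedge_{MU}D$. Hence $D$ is contractible.
\end{proof}

In Segal's model \cite{Segal}, a point of $ku_n=\Omega^\infty(S^n\wedge ku)$ is a finite subset of $S^n$ labeled by mutually orthogonal finite-dimensional subspaces of $\C^\infty$. Labels add when points collide, and a label at the basepoint is discarded. Let $F_rku_n$ be the subspace on which the labels have total dimension at most $r$. Gritschacher \cite{Gr1} showed that
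$$F_rku_n/F_{r-1}ku_n\simeq E\U(r)_+\wedge_{\U(r)}C_n(\fu(r))^+.$$
Theorem~\ref{thm: U} therefore gives the following.

\begin{cor}
For all $n,r\geqslant1$ and every $MU$--module spectrum $E$,
$$\widetilde E_j(F_rku_n/F_{r-1}ku_n)\cong\bigoplus_{\lambda\in\mathcal P_r}\widetilde E_{j-2|\lambda|}\big((\Sym^\lambda\R^n)^+\big).$$
\end{cor}

\begin{rmk}
Following \cite{AGG}, stratify $\Hom(\Z^n,\U(r))$ by the number $r_e$ of joint eigenvalues in each open cell $e$ of the torus $(S^1)^n$. The Cayley transform identifies a stratum with
$$\U(r)\times_{\prod_e\U(r_e)}\prod_eC_{\dim e}(\fu(r_e)).$$
So Theorem~\ref{thm: U} and the K\"unneth theorem give the integral equivariant cohomology with compact supports of every stratum.
\end{rmk}

\section{Equivariant $K$--theory}\label{sec: K}

For every $G$, the Weyl group permutes the basis of characters of the representation ring $R(T)$. This is why Theorem~\ref{thm: K} needs no condition on primes.

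\begin{proof}[Proof of Theorem~\ref{thm: K}]
All the stabilizers $G_y$ are connected. For $m=0$ they are centralizers of tori. For $\U(r)$ and $\Sp(r)$ they are products of unitary and symplectic groups, and for $\SU(r)$ they have the form $S(\prod_i\U(r_i))$. Hence $R(G_y)=R(T)^{W_y}$, which is $(*)$.

The stabilizer $W_\lambda$ of a weight is parabolic, and
$$R(T)=\bigoplus_{\lambda\ \mathrm{dominant}}\Z[W/W_\lambda],$$
with the summands generated by the characters $e^\lambda$. Take the direct sum of the Atiyah--Hirzebruch spectral sequences for the groups $K_c^*(U_{W_\lambda})$. The maps $\tau_{W_\lambda,e^\lambda}$ send it to the spectral sequence of Lemma~\ref{lem: ss}. By Proposition~\ref{prop: E2} and Bott periodicity, this map is an isomorphism on $E_2$. All the filtrations have length at most $\dim Y$, so it is an isomorphism on abutments.
\end{proof}

\section{Compact Lie groups at very good primes}\label{sec: G}

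Throughout this section $p$ is very good for $G$. We verify the two hypotheses of Theorem~\ref{thm: general}.

\begin{lem}\label{lem: basis}
There is a parabolic subgroup $P\leqslant W$ of index prime to $p$ which permutes a basis of $\Lambda=H^2(BT;\Z_{(p)})$.
\end{lem}

\begin{proof}
For each simple factor, $p$ does not divide the index of the root lattice in the weight lattice. So $\Lambda$ is the direct sum of a trivial module and the $p$--localized root lattices of the simple factors. We may therefore assume that the root system is irreducible. We use the usual coordinates $e_i$ in the classical types.

In type $A_{r-1}$, take $P=S_{r-1}$, of index $r$, and the basis $e_i-e_r$ for $i<r$. In types $B_r$, $C_r$ and $D_r$, take $P=S_r$, whose index is a power of $2$, and the basis $e_1,\dots,e_r$. If $p\nmid|W|$, take $P=1$.

The remaining cases are $(E_6,5)$, $(E_7,5)$, $(E_7,7)$ and $(E_8,7)$. In each of them $p$ divides $|W|$ exactly once. The extended Dynkin diagram has a subdiagram $A_p$ containing a subdiagram $A_{p-1}$ of the ordinary diagram. Let $P=S_p$ be the Weyl group of the latter. The root lattice of $A_p$ has discriminant $p+1$, so its localization is an orthogonal direct summand of $\Lambda$. The group $P$ permutes the basis $e_i-e_{p+1}$ of this summand, and acts trivially on the orthogonal complement.
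\end{proof}

\begin{lem}\label{lem: Young}
Each $H^t(BT;\Z_{(p)})$ is a Young module.
\end{lem}

\begin{proof}
Let $P$ permute the basis $v_1,\dots,v_l$ of $\Lambda$, as in Lemma~\ref{lem: basis}. It then permutes the monomial basis of $M=H^t(BT;\Z_{(p)})$. The stabilizer of $\prod v_i^{d_i}$ in $P$ is the stabilizer in $P$ of the vector $\sum d_iv_i$. This is an intersection of two parabolic subgroups of $W$, and so is parabolic. Thus $\mathrm{Ind}_P^W\mathrm{Res}_P^WM$ is a sum of permutation modules with parabolic stabilizers. It contains $M$ as a direct summand, because $[W:P]$ is a unit.
\end{proof}

The next lemma uses three classical facts \cite{Borel53,Borel61,Steinberg}. Let $H$ be a closed connected subgroup of $G$ containing $T$, with Weyl group $W_H$.
\begin{enumerate}
\item[(i)] Since $p$ is very good, it is not a torsion prime of $G$ or of $H$. In particular, $H^*(H;\Z)$ and $\pi_1H$ have no $p$--torsion.
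\item[(ii)] When $H^*(H;\Z)$ has no $p$--torsion, $H^*(BH;\Z_{(p)})=H^*(BT;\Z_{(p)})^{W_H}$.
\item[(iii)] The component group of the centralizer of an element of $H$ is isomorphic to a subgroup of the torsion subgroup of $\pi_1H$.
\end{enumerate}

\begin{lem}\label{lem: star}
Condition $(*)$ holds for Borel cohomology with coefficients in $\Z_{(p)}$ or $\F_p$.
\end{lem}

\begin{proof}
We first show that $\pi_0G_y$ has order prime to $p$. Impose the entries of $y$ one at a time. Let $H'$ be the centralizer of the entries imposed so far, with identity component $H$. If the next entry is $g$, then $Z_{H'}(g)/Z_H(g)$ embeds in $\pi_0H'$, and $\pi_0Z_H(g)$ has order prime to $p$ by (i) and (iii). For an entry in $\ft$ the same argument applies, since its centralizer in $H$ is connected. The claim follows by induction.

By transfer and (ii),
$$H^*(BG_y;\Z_{(p)})=H^*(BG_y^\circ;\Z_{(p)})^{\pi_0G_y}=H^*(BT;\Z_{(p)})^{W_y}.$$
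These groups are torsion-free, so their reduction mod $p$ is $H^*(BG_y;\F_p)$. Taking invariants commutes with reduction mod $p$ on permutation modules, and hence on their summands. Lemma~\ref{lem: Young} now gives $(*)$ for $\F_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: G}]
The reduction mod $p$ of a Young module is a Young module. So Lemmas~\ref{lem: Young} and~\ref{lem: star} show that Theorem~\ref{thm: general} applies to both coefficient rings.
\end{proof}

\section{Poincar\'e series for the classical groups}\label{sec: series}

In this section all coefficients are in $\F_p$. We recall the cohomology of symmetric products of spheres, and then evaluate the groups $\cH^*(Y;H^*(BT))$.

For $n\geqslant2$, the algebra $H^*(K(Z,n))$, where the coefficient group of the Eilenberg--MacLane space is the integers, is generated by the following classes, with $\iota$ the fundamental class. If $p=2$, it is polynomial on $\iota$ and the classes $Sq^{i_1}\cdots Sq^{i_\ell}\iota$ with
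$$i_j\geqslant2i_{j+1},\qquad i_\ell\geqslant2,\qquad i_1<n+i_2+\dots+i_\ell.$$
If $p$ is odd, it is free graded-commutative on $\iota$ and the classes $\beta^{\epsilon_1}P^{s_1}\cdots\beta^{\epsilon_\ell}P^{s_\ell}\iota$ with $\epsilon_j\in\{0,1\}$ and
$$s_j\geqslant ps_{j+1}+\epsilon_{j+1},\qquad s_\ell\geqslant1,\qquad 2s_1<n+\sum_{j\geqslant2}\big(2(p-1)s_j+\epsilon_j\big).$$
Give such a generator $z$ the \emph{weight} $w(z)=p^\ell$, with $w(\iota)=1$, and let weights add in products. Nakaoka's theorem \cite{Nakaoka} (see also \cite{Milgram}) says that the monomials of weight at most $r$ restrict to a basis of $H^*(\Sym^rS^n)$. Since $(\Sym^r\R^n)^+=\Sym^rS^n/\Sym^{r-1}S^n$, we obtain
\begin{equation}\label{eqn: Nakaoka}
f_n(t,q)=\prod_{z\ \mathrm{exterior}}\big(1+t^{w(z)}q^{|z|}\big)\prod_{z\ \mathrm{polynomial}}\big(1-t^{w(z)}q^{|z|}\big)^{-1}.
\end{equation}
For $r\geqslant2$ the space $\Sym^r\R$ is homeomorphic to a closed half-space, so $f_1=1+tq$.

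\begin{proof}[Proof of Theorem~\ref{thm: series}]
Theorem~\ref{thm: general} applies in each case, by Sections~\ref{sec: U} and~\ref{sec: G}. We have $Y=X^r$ with $X=(S^1)^m\times\R^k$. The Weyl group acts by permutations and sign changes, and a sign change acts on a factor $X$ by inversion.

Choose a finite pointed simplicial set $S$ with an involution, realizing $X^+$ with inversion. Consider the simplicial graded vector space
$$N=\widetilde\F_p[S]\otimes H_*(BS^1).$$
It has an involution induced by inversion on both factors. The complex defining $\cH^*(Y;H^*(BT))$ may be computed from $S^{\wedge r}$. It is then the graded dual of the chain complex of the coinvariants $(N^{\otimes r})_W$, with tensor products formed in each simplicial degree.

For $\U(r)$ these coinvariants are the symmetric power $\Sym^rN$. For odd $p$, write $N=N_0\oplus N_1$, where the involution acts on $N_\epsilon$ by $(-1)^\epsilon$. The coinvariants of all sign changes are $N_0^{\otimes r}$. Those of the even sign changes are $N_0^{\otimes r}\oplus N_1^{\otimes r}$. So $(N^{\otimes r})_W$ is $\Sym^rN_0$ in types $B$ and $C$, and is $\Sym^rN_0\oplus\Sym^rN_1$ in type $D$.

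In simplicial degree $j+k$ and internal degree $2i$, the homotopy of $N$ has dimension $\binom mj$, and the involution acts by $(-1)^{i+j+k}$. By the Dold--Kan correspondence, $N_\epsilon$ is homotopy equivalent to a direct sum of copies of $\widetilde\F_p[S^{j+k}]$ placed in internal degree $2i$. There are $\binom mj$ copies for each pair $(i,j)$ with $i+j+k\equiv\epsilon$ mod $2$.

The symmetric algebra functor preserves simplicial homotopy equivalences \cite{Dold}, and takes direct sums to tensor products. Moreover, $\Sym^r\widetilde\F_p[S^n]$ computes the reduced homology of $(\Sym^r\R^n)^+$. Each copy therefore contributes a factor $f_{j+k}(tq^{2i},q)$, and the generating series of $\bigoplus_r\Sym^rN_\epsilon$ is $F_\epsilon$.
\end{proof}

\begin{ex}
For $p=2$ and $n=3$, the generators are $\iota$ and $Sq^{2^\ell}\cdots Sq^4Sq^2\iota$. So for commuting triples of skew-Hermitian matrices,
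$$\sum_{r,j}\dim H^j_{\U(r),c}(C_3(\fu(r));\F_2)\,t^rq^j=\prod_{i\geqslant1}\prod_{\ell\geqslant0}\big(1-t^{2^\ell}q^{2^{\ell+1}i+1}\big)^{-1}.$$
\end{ex}

\section{Local and global homology of $\Hom(\Z^n,\U(r))$}\label{sec: local}

We finish with the local homology at the trivial representation, and with two examples showing that our hypotheses cannot be dropped.

\subsection{The first local homology group}
Write $r=\sum_\ell a_\ell p^\ell$ in base $p$. If $n$ and $p$ are both odd, put
$$\delta_{n,p}(r)=a_0(a_0-1)+\sum_{\ell\geqslant1}\max(a_\ell-1,0).$$
Otherwise put $\delta_{n,p}(r)=0$.

\begin{thm}\label{thm: local}
Let $n\geqslant3$. The first non-zero mod $p$ local homology group of $\Hom(\Z^n,\U(r))$ at the trivial representation lies in degree
$$2r+(n-2)s_p(r)+\delta_{n,p}(r).$$
The first non-zero integral group lies in the smallest of these degrees as $p$ varies.
\end{thm}

\begin{proof}
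The exponential map identifies a neighborhood of the origin in the cone $C_n(\fu(r))$ with a neighborhood of the trivial representation. So the local homology is $\widetilde H_*(C_n(\fu(r))^+)$. Since $B\U(r)$ is simply connected, the Serre spectral sequence shows that the ordinary and equivariant reduced mod $p$ cohomology of $C_n(\fu(r))^+$ begin in the same degree.

By Theorem~\ref{thm: series} and (\ref{eqn: Nakaoka}), the equivariant Poincar\'e series counts monomials of weight $r$ in symbols $z_i$, for $i\geqslant0$. Here $z$ runs over the generators listed in Section~\ref{sec: series}. The symbol $z_i$ has weight $w(z)$ and degree $|z|+2iw(z)$, and it is exterior exactly when $z$ is.

Define the \emph{surplus} of a monomial to be its degree minus twice its weight. By admissibility, a generator of weight $p^\ell$ has degree at least $n+2(p^\ell-1)$. Equality holds only for $P^{p^{\ell-1}}\cdots P^pP^1\iota$, where $P^s$ means $Sq^{2s}$ if $p=2$. This class is one of the generators, because $n\geqslant3$. So every symbol has surplus at least $n-2$, and for each $\ell$ exactly one symbol of weight $p^\ell$ has surplus $n-2$.

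If $p=2$ or $n$ is even, these minimal symbols are polynomial. Any expression of $r$ as a sum of powers of $p$ has at least $s_p(r)$ terms. So the least surplus in weight $r$ is $(n-2)s_p(r)$.

Suppose that $n$ and $p$ are odd. The symbols of weight one are exterior, with surpluses $n-2+2i$. So a product of $a$ of them has least surplus $a(n-2)+a(a-1)$. For $\ell\geqslant1$ the minimal symbol is exterior, and its Bockstein gives a polynomial symbol of surplus $n-1$. So a product of $a$ symbols of weight $p^\ell$ has least surplus $a(n-2)+\max(a-1,0)$.

Removing $p$ factors of weight $p^\ell$ lowers the surplus by at least $3(n-2)$. A factor of weight $p^{\ell+1}$ can always be added at a cost of $n-1$, which is smaller. Hence a monomial of least surplus has exactly $a_\ell$ factors of weight $p^\ell$, and this gives the stated degree.

The integral statement follows from the Universal Coefficient Theorem, since the integral groups are finitely generated.
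\end{proof}

Theorem~\ref{thm: local intro} is the case of even $n$.

\subsection{The role of the hypotheses}
In Borel cohomology, the edge homomorphism of the skeletal spectral sequence is the pullback
$$\pi^*\colon H_c^*(Z/G)\longrightarrow H^*_{G,c}(Z).$$
So if $\pi^*$ is not injective, the spectral sequence does not degenerate.

\begin{prop}\label{prop: sharp}
With coefficients in $\F_p$, the map $\pi^*$ is not injective in the following cases:
\begin{enumerate}
\item $G=\U(r)$, $k=0$, $m\geqslant3$ and $p\leqslant r$;
\item $G=\SU(2)$, $m=0$, $k\geqslant4$ and $p=2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $c\colon(S^1)^m\to S^3$ be the projection to three factors followed by the collapse onto the top cell. Let $u\in H^3(\Sym^r((S^1)^m))$ be the pullback of the fundamental class $\iota$ of $\Sym^\infty S^3\simeq K(\Z,3)$. The Milnor operation $Q_1$ sends $\iota$ to $\pm\beta P^1\iota$ if $p$ is odd, and to $\iota^2$ if $p=2$. This class has weight $p$, so it is non-zero on $\Sym^rS^3$. The map $c$ has a section on augmented chain complexes up to homotopy. By Dold's theorem \cite{Dold}, $\Sym^rc$ is injective in cohomology. Hence $Q_1u\ne0$.

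A point of the homotopy orbit space is an $r$--plane in $\C^\infty$ with $m$ commuting unitary operators on it. Apply $c$ to the joint eigenvalues and label them by the eigenspaces. This defines a map to $ku_3$ lifting $\pi^*u$. Since $Q_1$ vanishes on the bottom class of $ku$, we have $\pi^*Q_1u=0$.

(2) Here $Z$ is the open cone on $(S^{k-1}\times S^2)/\{\pm1\}$, and $Z/G$ is the open cone on $\R P^{k-1}$. Let $w$ generate $H^1(\R P^{k-1})$. Its image in the equivariant cohomology of $(S^{k-1}\times S^2)/\{\pm1\}$ is pulled back from $H_G^1(\R P^2)$. Since $B\SU(2)$ is $3$--connected, $H_G^3(\R P^2)=0$. So $\pi^*$ kills the suspension of $w^3$, which is non-zero for $k\geqslant4$.
\end{proof}

In case (1), the $E_2$ page is still $\bigoplus_\lambda H^{*-2|\lambda|}(\Sym^\lambda X;\F_p)$. The formula of Theorem~\ref{thm: U} therefore gives an upper bound for the mod $p$ equivariant Betti numbers of $\Hom(\Z^m,\U(r))$, and the bound is strict in some degree.

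\end{document}
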